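\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{{\cal F}}
\def\one{{\bf 1}}
\def\bD{\overline D}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\large\bf Strong existence and pathwise uniqueness\\ of reflecting diffusions in cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
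We prove pathwise uniqueness, from every starting point including the tip, for stochastic differential equations with oblique reflection in a planar domain with a $C^1$ cusp. The coefficients are Lipschitz, and the dispersion matrix is only required to be nonzero at the tip, a hypothesis that cannot be dropped. The direction of reflection is any uniformly nontangential field that is locally Lipschitz away from the tip. The solution may return to the tip and need not be a semimartingale. We also give a necessary and sufficient condition for existence.

In particular, the weak solution starting at the tip that was constructed by Costantini and Kurtz is a strong solution. The proof rests on a partial order near the tip and on a coupling that preserves this order by changing the clock of one of the two processes.
\end{abstract}

\section{Introduction}

This paper concerns diffusions with oblique reflection in a planar domain $D$ which, near the origin, is the region between two tangent $C^1$ curves:
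\[
\{x\in D:x_1\le\delta_0\}=\{x:0<x_1\le\delta_0,\ \psi_1(x_1)<x_2<\psi_2(x_1)\},
\qquad \psi_i(0)=\psi_i'(0)=0.
\]
We show that a solution of the stochastic differential equation with reflection (SDER) is determined by the Brownian motion that drives it, even if it starts at the tip. The drift $b$ and the dispersion matrix $\sigma$ are Lipschitz, with $\sigma(0)\ne0$. The direction of reflection $\gamma$ is locally Lipschitz on $\partial D-\{0\}$ and uniformly nontangential. Section \ref{assumptions} contains the precise assumptions.

For Brownian motion in the cusp $|x_2|<x_1^\beta$, with a constant angle of reflection on each side, \citet{DBT93a} determined when existence and uniqueness in law hold, and \citet{DBT93b} determined when the process is a semimartingale. The closest earlier work is \citet{CK18}, where weak existence and uniqueness in law from the tip are proved for variable data under four further hypotheses:
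\begin{itemize}
\item[(H1)] $\psi_1/(\psi_2-\psi_1)$ has a finite limit at $0$;
\item[(H2)] on each side $\gamma$ is Lipschitz up to the tip, with limits $\gamma^1(0)$, $\gamma^2(0)$;
\item[(H3)] some $e^*\in\R^2$ satisfies $e_1^*>0$ and $\langle e^*,\gamma^i(0)\rangle>0$, $i=1,2$;
\item[(H4)] $(\sigma\sigma^T)(0)$ is nonsingular.
\end{itemize}
That paper obtains strong solutions only for starting points other than the tip, from which the tip is never reached. \citet{CK24} extend uniqueness in law to piecewise smooth planar domains, keeping these hypotheses at each cusp. As far as we know, pathwise results at the tip have been available only for constant, opposite, vertical directions of reflection, where the problem reduces to reflection in a moving interval (\citealp{BT95}; \citealp{BKR09}).

Our main result, Theorem \ref{unq}, is that pathwise uniqueness holds with none of (H1)--(H3), and with (H4) weakened to $\sigma(0)\neq0$. It holds among all continuous adapted processes that satisfy the equation away from the tip and spend zero time at the tip. If $\sigma(0)=0$, the SDER can fail to have uniqueness even in law, although (H1)--(H3) hold (Example \ref{sharp}).

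Theorem \ref{strong} gives a necessary and sufficient condition, in terms of the process stopped at the tip, for a solution starting at the tip to exist. The solution is then strong and depends continuously, in probability, on its starting point (Section \ref{continuity}). The condition holds under (H2) and (H3), and in that case the solution satisfies the SDER of \citet{CK18} (Corollary \ref{CK}). It also holds for every exponent and every pair of angles for which \citet{DBT93a} prove existence in the symmetric cusp (Remark \ref{DT}).

At a singular boundary point, pathwise uniqueness does not follow from uniqueness in law: \citet{BB24} show that it can fail for semimartingale reflecting Brownian motion in a quadrant. The general theorem of \citet{DI93} does not cover cusps, and we use it only away from the tip. Our starting point is an idea used for normally reflecting Brownian motion in lip domains by \citet{BBC05} and \citet{BB06}: reflection can preserve a partial order, and order together with uniqueness in law can give pathwise uniqueness. With variable coefficients, solutions driven by the same noise need not stay ordered. We show that two solutions starting at the tip are comparable for a positive time, and we compare their futures by means of a second coupling, which does preserve order. Uniqueness in law is a consequence of this argument and is not used in it. A fuller outline opens Section \ref{tip}.

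Two technical lemmas are proved in Section \ref{technic}, and Section \ref{notation} lists the notation.

\section{Formulation of the problem and assumptions}\label{assumptions}

The following three conditions are in force throughout, except that Example \ref{sharp} violates Condition \ref{eqcond}(b).

\begin{condition}\label{domcond}\hfill
\begin{itemize}
\item[a)] $D\subset(0,\infty)\times\R$ is a bounded domain, of class $C^1$ near every boundary point other than $0$.
\item[b)] There are $\delta_0>0$ and $\psi_1,\psi_2\in C^1[0,\delta_0]$, with $\psi_i(0)=\psi_i'(0)=0$ and $\psi_1<\psi_2$ on $(0,\delta_0]$, such that
\[\{x\in D:x_1\le\delta_0\}=\{x:0<x_1\le\delta_0,\ \psi_1(x_1)<x_2<\psi_2(x_1)\}.\]
\end{itemize}
\end{condition}

We call the graphs of $\psi_1$ and $\psi_2$ the lower and the upper side; both contain the tip $0$. We write $\bD_r:=\{x\in\bD:x_1\le r\}$, and $\nu$ for the unit inward normal.

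\begin{condition}\label{dircond}
$\gamma$ is a locally Lipschitz field of unit vectors on $\partial D-\{0\}$, and
\[\kappa:=\tfrac12\inf_{x\in\partial D-\{0\}}\langle\gamma(x),\nu(x)\rangle>0.\]
\end{condition}

\begin{condition}\label{eqcond}\hfill
\begin{itemize}
\item[a)] $b:\bD\to\R^2$ and $\sigma:\bD\to\R^{2\times m}$, $m\ge1$, are Lipschitz.
\item[b)] $\sigma(0)$ is not the zero matrix.
\end{itemize}
\end{condition}

Set $Af:=Df\,b+\frac12\tr(\sigma\sigma^TD^2f)$. Let $\{\F_t\}$ be a filtration satisfying the usual conditions and $W$ an $m$-dimensional $\{\F_t\}$-Brownian motion. For a continuous, adapted process $X$ with values in $\bD$, put
\[
Y(t):=\int_0^tb(X(s))ds+\int_0^t\sigma(X(s))dW(s),\qquad K(t):=X(t)-X(0)-Y(t).
\]
Let $\Gamma_1(x):=\{\gamma(x)\}$ for $x\in\partial D-\{0\}$, and let $\Gamma_1(0)$ be any bounded subset of $\R^2$. The process $X$ solves the SDER if, for some continuous nondecreasing $\Lambda$ and some measurable $\bar\gamma$,
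\begin{equation}\label{SDER}
K(t)=\int_0^t\bar\gamma(s)d\Lambda(s),\qquad X(s)\in\partial D\ \text{ and }\ \bar\gamma(s)\in\Gamma_1(X(s))\quad d\Lambda\text{-a.e.}
\end{equation}
In \citet{CK18}, $\Gamma_1(0)$ is the segment joining $\gamma^1(0)$ and $\gamma^2(0)$. As in \citet{BT95}, we also want to allow $K$ to have infinite variation near the tip.

\begin{definition}\label{sol}
$X$ is a {\em solution off the tip} if, almost surely, on every compact time interval on which $X$ does not vanish, $K$ has finite variation and
\begin{equation}\label{refl}
dK=\gamma(X)\one_{\partial D}(X)\,d|K|.
\end{equation}
It is an {\em extended solution} if, in addition, $\int_0^\infty\one_{\{X(t)=0\}}dt=0$ a.s.

A solution is {\em strong} if it is adapted to the completed filtration generated by $X(0)$ and $W$. {\em Pathwise uniqueness} holds if any two solutions with the same filtration, Brownian motion and initial value are indistinguishable.
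\end{definition}

\begin{remark}\label{incl}
Every solution of (\ref{SDER}) is an extended solution, whatever $\Gamma_1(0)$ is. Indeed, let the $i$-th row of $\sigma(0)$ be nonzero. The occupation time formula for the semimartingale $X_i$ gives $\int_0^\infty\one_{\{X_i=0\}}(\sigma\sigma^T)_{ii}(X)dt=0$, so $X$ spends zero time at $0$.
\end{remark}

\begin{remark}\label{shift}
For solutions off the tip, It\^o's formula holds almost surely on all compact intervals on which the processes involved do not vanish. To see this, apply it from rational times up to the next visit to $\bD_{1/n}$.

Both classes in Definition \ref{sol} are stable under shifts. If $\theta$ is a stopping time and $G\in\F_\theta$, $G\subseteq\{\theta<\infty\}$, has positive probability, then under $\P(\cdot\,|G)$ the process $X(\theta+\cdot)$ is a solution of the same kind, for $\{\F_{\theta+t}\}$ and $W(\theta+\cdot)-W(\theta)$.
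\end{remark}

\section{Strong existence and uniqueness up to the first visit to the tip}\label{off}

For a process $X$ in $\bD$, let
\[T:=\inf\{t\ge0:X(t)=0\},\qquad\tau_r:=\inf\{t\ge0:X_1(t)\ge r\}.\]
We use the following result of \citet{DI93} (their Case 2, with a single face). In a bounded $C^1$ domain, with Lipschitz coefficients and a Lipschitz direction of reflection whose scalar product with the inward normal is positive, the SDER has a strong solution and pathwise uniqueness holds. No ellipticity is needed. We localize this result as in Section 3 of \citet{CK18}.

\begin{proposition}\label{absorbed}
For every $\F_0$-measurable $\xi\in\bD$, there is a strong solution off the tip that starts at $\xi$ and stays at $0$ from time $T$ on. Every solution off the tip with the same initial value and Brownian motion coincides with it up to time $T$.
\end{proposition}

\begin{proof}
Apply the result just quoted to $C^1$ domains, directions of reflection and coefficients that agree with ours on $\{x_1>1/(2n)\}$. This gives a unique solution up to the first visit to $\bD_{1/n}$, for every $n$. If these times have a finite limit, then $Y$, whose coefficients are bounded, is continuous up to that limit. By Lemma \ref{compact}(i), $X$ then tends to $0$, and we continue it by $0$.
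\end{proof}

We call this process the {\em absorbed solution}, and write $\P_x$, $\E_x$ for its law and expectation when $\xi=x$. Together with Remark \ref{shift}, the proposition has two consequences at any stopping time $\theta$, on $\{\theta<\infty\}$. First, given $\F_\theta$, a solution off the tip has law $\P_{X(\theta)}$ from time $\theta$ until it next visits $0$. We refer to this as the Markov property off the tip. Second, two solutions off the tip that are driven by the same Brownian motion and agree at $\theta$ continue to agree until they next visit $0$.

\section{Strong existence and uniqueness starting at the tip}\label{tip}

Existence is obtained by restarting the absorbed solution near the tip, passing to the limit, and deleting any time that the limit spends at the tip.

The proof of uniqueness has three steps. First, we introduce an order whose positive cone is, approximately, a thin cone around the axis of the cusp. Two solutions that start at the tip and are driven by the same noise are comparable up to a positive stopping time (Lemma \ref{align}). Second, given a solution and a point ahead of it, we construct a solution from that point which stays ahead until the two meet or it leaves a neighborhood of the tip (Lemma \ref{coupling}). The price is a time change, whose rate differs from $1$ by at most a constant times the distance between the two processes. Third, we consider the cost
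\[\int_0^{\tau_\delta}e^{-t}(\delta-X_1(t))dt.\]
For small $\delta$, the gain from being ahead outweighs the effect of the time change. It follows that the expected cost is monotone in the starting point, and is the same for all extended solutions starting at the tip (Lemma \ref{value}). The larger and the smaller of two such solutions therefore have the same expected cost, which forces them to coincide.

We shall repeatedly split a path into excursions. For a small level $a>0$, set $T_0:=T$ and, for $k\ge1$,
\begin{equation}\label{exc}
\theta_k:=\inf\{t\ge T_{k-1}:X_1(t)=a\},\qquad T_k:=\inf\{t\ge\theta_k:X(t)=0\}.
\end{equation}
By continuity $T_k\to\infty$, and $X_1\le a$ on each interval $[T_{k-1},\theta_k)$.

\subsection{Existence}

The condition for existence is that, for some $r\in(0,\delta_0)$,
\begin{equation}\label{crit}
\limsup_{x\in\bD-\{0\},\ x\to0}\ \frac{\P_x(\tau_r<T)}{\E_x[\tau_r\wedge T]}>0.
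\end{equation}
Its necessity is part of Theorem \ref{strong}. Approximation by a process that jumps away from the singular point is a classical device; see \citet{VW85}.

\begin{theorem}\label{exist}
If (\ref{crit}) holds, then on some probability space there is an extended solution starting at $0$.
\end{theorem}

\begin{proof}
Take $x^n\to0$ along which the ratio in (\ref{crit}) is at least $c>0$. Let $X^n$ follow the absorbed solution from $x^n$, and jump back to $x^n$ and start afresh whenever it reaches $0$. The cycles are i.i.d.\ and have positive length, so $X^n$ is defined for all times. By Wald's identity, the mean time $X^n_1$ takes to reach $r$ is
\[\E_{x^n}[\tau_r\wedge T]\big/\P_{x^n}(\tau_r<T)\le1/c.\]
By Lemma \ref{compact}(ii), a subsequence converges in distribution to a solution off the tip $X$, with $X(0)=0$. Markov's inequality and the portmanteau theorem give
\[\P\big(\max_{t\le2/c}X_1(t)\ge r\big)\ge\tfrac12.\]

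Stop $(X,W)$ at the first zero of $X$ in $[2/c,\infty)$, if there is one, and concatenate independent copies of the stopped pair. Each piece spends positive time away from $0$ with probability at least $1/2$, and a piece of infinite length spends infinite time there. We thus obtain a solution off the tip, again denoted by $(X,W)$, for which
\[H(t):=\int_0^t\one_{\{X(s)\ne0\}}ds\longrightarrow\infty\quad\text{a.s.}\]
Put $H^{-1}(s):=\inf\{t:H(t)>s\}$ and
\[\widetilde X(s):=X(H^{-1}(s)),\qquad\widetilde W(s):=\int_0^{H^{-1}(s)}\one_{\{X\ne0\}}dW.\]
On every interval where $H$ is constant, $X$ vanishes. Hence $\widetilde X$ and $\widetilde W$ are continuous and start at $0$, and $\widetilde W$ is an $\{\F_{H^{-1}(s)}\}$-Brownian motion by L\'evy's theorem. On an interval where $\widetilde X\ne0$, the map $H^{-1}$ is a translation, so (\ref{refl}) holds for $(\widetilde X,\widetilde W)$. Finally, $\int\one_{\{\widetilde X=0\}}ds=\int\one_{\{X=0\}}dH=0$.
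\end{proof}

\begin{proposition}\label{estar}
Suppose that $e^*\in\R^2$ and $c\ge0$ satisfy $e^*_1>0$ and $\langle e^*,\gamma(x)\rangle\ge c$ for all $x\in\partial D-\{0\}$ near $0$.
\begin{itemize}
\item[(i)] If $\sigma(0)^Te^*\ne0$, or if $c>0$, then (\ref{crit}) holds.
\item[(ii)] If $c>0$, every extended solution satisfies (\ref{SDER}) with $\Gamma_1(0)=\{(1,0)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf (i)} If $c>0$, a small perturbation of $e^*$ achieves $\sigma(0)^Te^*\ne0$, so we may assume this. As in \citet{CK18}, consider $F(x):=\langle e^*,x\rangle^2$. For small $r$ we have $\langle e^*,x\rangle\ge0$ and $AF\ge c_1>0$ on $\bD_r$, and $DF\gamma\ge0$ at the boundary points of $D$ in $\bD_r-\{0\}$. It\^o's formula gives
\[c_1\E_x[t\wedge\tau_r\wedge T]\le\E_x[F(X(t\wedge\tau_r\wedge T))].\]
So $\tau_r\wedge T<\infty$ a.s. Since $F(0)=0$, letting $t\to\infty$ yields $c_1\E_x[\tau_r\wedge T]\le(\max_{\bD_r}F)\,\P_x(\tau_r<T)$.

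{\bf (ii)} With the times (\ref{exc}), let $I_a:=[0,T_0)\cup\bigcup_{k\ge1}[\theta_k,T_k)$, so that $\{X_1>a\}\subseteq I_a\subseteq\{X\ne0\}$. Let $K^a(t)$ be the sum of the increments of $K$ over the finitely many intervals that make up $I_a\cap[0,t]$, and let $P^a(t):=\sum_{\theta_k\le t}X(\theta_k)$. Summing over the remaining intervals,
\[K(t)-K^a(t)=P^a(t)-\int_0^t\one_{I_a^c}\,dY+O(a).\]
Since $X$ spends zero time at $0$, the integral tends to $0$ locally uniformly, almost surely, along some sequence $a\to0$. The directions of the jumps of $P^a$ tend uniformly to $(1,0)$. In particular $\langle e^*,P^a\rangle$ is nondecreasing for small $a$. So, if $X$ stays near the tip during $[s,t]$,
\[c\,|K|(I_a\cap[s,t])\le\langle e^*,K^a(t)-K^a(s)\rangle\le\langle e^*,K(t)-K(s)\rangle+o(1).\]
Every compact interval is a finite union of intervals of this kind and of compact intervals on which $X\neq0$. Hence $|K|(\{X\ne0\}\cap[0,t])<\infty$ for all $t$, and $K^a\to K^0:=\int_0^\cdot\one_{\{X\ne0\}}dK$. Then $K-K^0=\lim P^a$ has the form $(\Lambda_0,0)$, with $\Lambda_0$ continuous, nondecreasing, and constant on the intervals where $X\ne0$.
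\end{proof}

\begin{remark}\label{DT}
Let $\sigma=I$ and $\psi_2=-\psi_1=x_1^\beta$, $\beta>1$. Let $\gamma$ make constant angles $\vartheta_1,\vartheta_2\in(-\pi/2,\pi/2)$ with the normal on the lower and upper side, counted positive towards the tip. Take $e^*=(\cos\vartheta_1,\sin\vartheta_1)$ and write $\omega=\arctan(\beta x_1^{\beta-1})$. Then $\langle e^*,\gamma\rangle$ equals $\sin\omega$ on the lower side and $\sin(\omega-\vartheta_1-\vartheta_2)$ on the upper side. So (\ref{crit}) holds whenever $\vartheta_1+\vartheta_2\le0$, which is the whole range of existence in \citet{DBT93a}. Note that (H3) fails if $\vartheta_1+\vartheta_2=0$, and (H2) fails if $\beta<2$.
\end{remark}

\subsection{An order near the tip}

The kernel of $\sigma(0)^T$ has dimension at most one. We can therefore fix $\eta\in(0,\kappa)$ such that neither $(\eta,1)$ nor $(\eta,-1)$ belongs to it. We consider only $\delta\in(0,\delta_0)$ so small that, in $\bD_\delta-\{0\}$,
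\[|\psi_i'|\le\eta/4,\qquad\gamma_2\ge\kappa\ \text{ on the lower side},\qquad\gamma_2\le-\kappa\ \text{ on the upper side},\]
where $\gamma_2$ is the second component of $\gamma$. Then, for $x,y\in\bD_\delta$,
\begin{equation}\label{geom}
y_2-x_2>\tfrac\eta4|y_1-x_1|\quad\Longrightarrow\quad
\left\{\begin{array}{l}y\text{ is not on the lower side,}\\ x\text{ is not on the upper side.}\end{array}\right.
\end{equation}
Indeed, otherwise $y_2-x_2\le\psi_i(y_1)-\psi_i(x_1)$ for $i=1$ or $i=2$. In particular, neither point in (\ref{geom}) is the tip.

\begin{lemma}\label{align}
Let $X,X'$ be solutions off the tip that start at $0$ and have the same filtration and Brownian motion. There is a bounded stopping time $\theta$, with $0<\theta\le\tau_\delta^X\wedge\tau_\delta^{X'}$ a.s., such that
\[|X_2'(t)-X_2(t)|\le\tfrac\eta2|X_1'(t)-X_1(t)|,\qquad t\le\theta.\]
\end{lemma}

\begin{proof}
Let $\Delta:=X'-X$ and $U:=\{z:z_2>\frac\eta4|z_1|\}$. By (\ref{geom}), as long as $\Delta\in U$ and both processes are in $\bD_\delta$, neither is at the tip, and the reflection terms move $\Delta$ only along unit vectors $p$ with $p_2\le-\kappa$.

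Let $\varphi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,2/\eta]$ and to $0$ on $[4/\eta,\infty)$. For $z_2>0$ put
\[\Phi(z):=\varphi(z_1/z_2),\qquad\Psi(z):=\log z_2.\]
For $p$ as above, $D\Psi(z)p<0$. Moreover, with $w=z_1/z_2$,
\[D\Phi(z)p=\varphi'(w)(p_1-wp_2)/z_2\le0,\]
because $\varphi'(w)\ne0$ only if $|w|>1/\kappa$, and then $p_1-wp_2$ has the sign of $w$.

For $F=\Phi,\Psi$, the function $|z||DF(z)|+|z|^2|D^2F(z)|$ is bounded on $U$. Since $b$ and $\sigma$ are Lipschitz,
\[N^F(t):=\int_0^t\one_U(\Delta)\Big(DF(\Delta)\,d(Y'-Y)+\tfrac12\tr\big(D^2F(\Delta)\,d[Y'-Y]\big)\Big)\]
is an It\^o process with bounded coefficients, and so is continuous on $[0,\infty)$. By It\^o's formula,
\begin{equation}\label{FN}
F(\Delta(t))-F(\Delta(s))\le N^F(t)-N^F(s)
\end{equation}
whenever $\Delta\in U$ throughout $[s,t]$ and $t\le\tau_\delta^X\wedge\tau_\delta^{X'}$.

Let $\theta':=1\wedge\tau_\delta^X\wedge\tau_\delta^{X'}\wedge\inf\{t:|N^\Phi(t)|\ge1/3\}$, which is positive. Suppose that $\Delta_2(t)>\frac\eta2|\Delta_1(t)|$ for some $t\le\theta'$. As $\Delta(0)=0\notin U$, there is a last time $s_0<t$ with $\Delta(s_0)\notin U$. Letting $s\downarrow s_0$ in (\ref{FN}) with $F=\Psi$ shows that $\Delta_2(s_0)>0$. So $\Delta(s_0)$ is a nonzero point of $\partial U$, and $\Phi(\Delta(s_0))=0$. But $\Phi(\Delta(t))=1$, so (\ref{FN}) with $F=\Phi$ gives $1\le2/3$, a contradiction. Thus $\Delta_2\le\frac\eta2|\Delta_1|$ on $[0,\theta']$. Exchange $X$ and $X'$ and take the minimum of the two stopping times.
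\end{proof}

To accommodate the drift, we define the order through slightly curved coordinates. For a constant $M$ and $\{i,j\}=\{1,2\}$, set
\[\ell_1(x):=\eta x_1-x_2,\quad\ell_2(x):=\eta x_1+x_2,\qquad u_i:=\ell_i+M\ell_i^2\ell_j,\qquad s_i:=Du_i\,\sigma.\]
Thus $s_i$ is a row vector. For $x,y\in\bD_\delta$, let $d_i=d_i(x,y):=u_i(y)-u_i(x)$. We write $x\prec y$ if $d_1>0$ and $d_2>0$, and $x\preceq y$ if $x\prec y$ or $x=y$.

From now on $M$ and $\delta$ are fixed as in Lemma \ref{coord}. That lemma also provides matrices $S_i(x,y)$, with $S_iS_i^T=\rho_i(x,y)I$, that cancel the noise in $d_i$ when applied to the Brownian motion driving the second process. Orthogonal transformations of the noise are familiar from \citet{LR86}. The scalar factor is a probabilistic counterpart of dividing a planar elliptic equation by one of its leading coefficients before differentiating it, a classical step in gradient estimates.

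\begin{lemma}\label{coupling}
Let $X$ be a solution off the tip, and let $\xi$ be $\F_0$-measurable, with $X(0),\xi\in\bD_\delta$ and $X(0)\preceq\xi$. There are a stopping time $\zeta$, a progressively measurable process $\rho$ with values in $[\frac12,\frac32]$ and, setting $\alpha(t):=\int_0^t\rho(s)ds$, an $\{\F_{\alpha^{-1}(s)}\}$-Brownian motion $B$ with the following property. If $\widetilde Z$ is the absorbed solution starting at $\xi$ and driven by $B$, and $Z:=\widetilde Z\circ\alpha$, then
\begin{itemize}
\item[(i)] $X_1(t)<Z_1(t)<\delta$ and $\delta|\rho(t)-1|\le Z_1(t)-X_1(t)$ for $t<\zeta$;
\item[(ii)] on $\{\zeta<\infty\}$, either $Z_1(\zeta)=\delta$ or $Z(\zeta)=X(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct $Z$ in steps, from $t_0:=0$ and $Z(0):=\xi$, and write $d_i(t):=d_i(X(t),Z(t))$. If $t_k=\infty$, or $Z_1(t_k)=\delta$, or $Z(t_k)=X(t_k)$, put $t_{k+1}:=t_k$. Otherwise, by induction, $X(t_k)\prec Z(t_k)$. Let $\mu_k:=d_1(t_k)\wedge d_2(t_k)$, let $i_k$ be the smallest index attaining this minimum, and let $S$ and $\rho$ be the values of $S_{i_k}$ and $\rho_{i_k}$ at $(X(t_k),Z(t_k))$. Given $\F_{t_k}$, the process
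\[s\mapsto S\big(W(t_k+s/\rho)-W(t_k)\big)\]
is a standard Brownian motion. Let $Z(t_k+t)$ be the value at time $\rho t$ of the absorbed solution that starts at $Z(t_k)$ and is driven by this Brownian motion. Then $Z$ is $\{\F_t\}$-adapted and, away from the tip,
\[dZ=\rho\,b(Z)dt+\sigma(Z)S\,dW+dK^Z,\]
with $K^Z$ satisfying (\ref{refl}) for $Z$. End the step at the first time $t_{k+1}$ at which
\[Z_1(t)=\delta\qquad\text{or}\qquad|X(t)-X(t_k)|+|Z(t)-Z(t_k)|=\mu_k/4.\]

By Lemma \ref{coord}(a), $\mu_k\le Z_1(t_k)-X_1(t_k)$. So during the step $Z_1-X_1$ stays above half of its initial value; in particular, both processes stay in $\bD_\delta$ and $Z\ne0$. Also, each $d_i$ changes by at most $\mu_k/2$, so $X\prec Z$ persists. Together with (\ref{rho}), this gives (i) during the step.

Let $\zeta:=\lim t_k$. Regard $S$ and $\rho$ as piecewise constant processes, equal to $I$ and $1$ from $\zeta$ on. By L\'evy's theorem, $B(s):=\int_0^{\alpha^{-1}(s)}S\,dW$ is a Brownian motion. On each $[0,\alpha(t_k)]$, the process $Z\circ\alpha^{-1}$ solves the original equation driven by $B$, so it equals $\widetilde Z$ by Proposition \ref{absorbed}. In particular, $Z$ extends continuously to $\zeta$ when $\zeta<\infty$.

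It remains to prove (ii). Suppose that $\zeta<\infty$ and $Z_1(\zeta)<\delta$. Then infinitely many steps have been completed, and $\mu_k\to0$ by continuity. If $d_1(\zeta)=d_2(\zeta)=0$, then $Z(\zeta)=X(\zeta)$ by Lemma \ref{coord}(a). By symmetry, it suffices to show that the event $d_1(\zeta)=0<d_2(\zeta)$ is null.

Consider any step with $i_k=1$. During this step $d_1\ge\mu_k/2$, and $(X,Z)$ moves by at most $\mu_k/4$. The functions $s_1$ and $Au_1$ are Lipschitz, so (\ref{match}), applied at time $t_k$, gives
\[|s_1(Z)S-s_1(X)|\le Cd_1,\qquad\rho Au_1(Z)-Au_1(X)\ge-Cd_1\]
throughout the step, with a deterministic constant $C$. Let $J$ be the union of the steps with $i_k=1$. Then
\[N(t):=\int_0^t\one_J\,d_1^{-1}\big(s_1(Z)S-s_1(X)\big)dW\]
has a bounded integrand, and so is continuous on $[0,\infty)$.

On the event in question, there is an interval $[t_*,\zeta)\subseteq J$ on which $d_1\le d_2/2$. By Lemma \ref{coord}(b), on this interval neither process is at the tip and both reflection terms increase $d_1$. It\^o's formula yields
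\[\log d_1(t)\ge\log d_1(t_*)+N(t)-N(t_*)-(C+C^2/2)(t-t_*),\qquad t_*\le t<\zeta.\]
This is incompatible with $d_1(\zeta)=0$.
\end{proof}

\subsection{Uniqueness}

Write $\tau:=\tau_\delta$ and $f(x):=\delta-x_1$. For a solution off the tip starting in $\bD_\delta$, and finite $t\le\tau$, let
\[R^X(t):=\int_t^\tau e^{-(s-t)}f(X(s))ds\in[0,\delta].\]
Let $v$ be the infimum of $\E[R^X(0)]$ over all solutions off the tip with $X(0)=0$, on all filtered probability spaces. This class is not empty, since it contains $X\equiv0$. For $x\in\bD_\delta$, define
\[g(x):=\E_x\Big[\int_0^{\tau\wedge T}e^{-t}f(X(t))dt\Big],\qquad q(x):=\E_x[e^{-T};T<\tau],\qquad h:=g+vq.\]
Then $h(0)=v$, and $h(x)=0$ if $x_1=\delta$.

\begin{lemma}\label{value}
Let $X$ be a solution off the tip starting in $\bD_\delta$, and let $\theta\le\tau$ be a stopping time.
\begin{itemize}
\item[(i)] If $\xi\in\bD_\delta$ is $\F_\theta$-measurable and $X(\theta)\preceq\xi$ on $\{\theta<\infty\}$, then $\E[R^X(\theta)|\F_\theta]\ge h(\xi)$ on $\{\theta<\infty\}$.
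\item[(ii)] $h\le v$ on $\bD_\delta$.
\item[(iii)] If $X$ is an extended solution, then $\E[R^X(\theta)|\F_\theta]=h(X(\theta))$ on $\{\theta<\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R=R^X$. By Remark \ref{shift} and the definition of $v$, at a stopping time before $\tau$ at which $X=0$, the conditional mean of $R$ is at least $v$. Applying this at the first zero from $\theta$ on, and using the Markov property off the tip, we get
\begin{equation}\label{lower}
\E[R(\theta)|\F_\theta]\ge h(X(\theta))\quad\text{on }\{\theta<\infty\}.
\end{equation}

{\bf (i)} By Remark \ref{shift}, it suffices to take $\theta=0$ and prove $\E[R(0)]\ge\E[h(\xi)]$. Apply Lemma \ref{coupling}, noting that $\zeta\le\tau$. Each path of $R$ satisfies $R'=R-f(X)$ before $\tau$. Differentiating $e^{-\alpha}R$, we obtain
\[R(0)=\int_0^\zeta e^{-\alpha}\big(f(X)+(\rho-1)R\big)dt+e^{-\alpha(\zeta)}R(\zeta),\]
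where the last term is $0$ if $\zeta=\infty$. Both $R$ and $f(Z)$ lie in $[0,\delta]$, so Lemma \ref{coupling}(i) gives, before $\zeta$,
\[f(X)+(\rho-1)R-\rho f(Z)=Z_1-X_1+(\rho-1)\big(R-f(Z)\big)\ge0.\]
On $\{\zeta<\infty\}$, we have $\E[R(\zeta)|\F_\zeta]\ge h(Z(\zeta))$. This is trivial if $Z_1(\zeta)=\delta$, and it is (\ref{lower}) if $Z(\zeta)=X(\zeta)$. Therefore
\[\E[R(0)]\ge\E\Big[\int_0^{\alpha(\zeta)}e^{-s}f(\widetilde Z(s))ds+e^{-\alpha(\zeta)}h\big(\widetilde Z(\alpha(\zeta))\big)\Big].\]
The time $\alpha(\zeta)$ is an $\{\F_{\alpha^{-1}(s)}\}$-stopping time, before which $0<\widetilde Z_1<\delta$. By the Markov property off the tip, the right side equals $\E[h(\xi)]$.

{\bf (ii)} Every $y\in\bD_\delta$ satisfies $0\preceq y$. So, by (i), $\E[R^X(0)]\ge h(y)$ for every solution off the tip starting at $0$. Take the infimum over $X$.

{\bf (iii)} First let $X(0)=0$. Use the times (\ref{exc}) with $a<\delta$, and put $c_k:=\E[e^{-T_k};T_k<\tau]$, so that $c_0=1$. By (ii), $g\le v(1-q)$. Hence
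\begin{align*}
\E\Big[\int_{\theta_k\wedge\tau}^{T_k\wedge\tau}e^{-t}f(X(t))dt\Big]
&=\E\big[e^{-\theta_k}g(X(\theta_k));\theta_k<\tau\big]\\
&\le v\big(\E[e^{-\theta_k};\theta_k<\tau]-c_k\big)\le v(c_{k-1}-c_k).
\end{align*}
Summing over $k\ge1$,
\[\E\Big[\int_0^\tau e^{-t}f(X(t))\one_{\{X_1(t)>a\}}dt\Big]\le v.\]
Since $X$ spends zero time at $0$, letting $a\to0$ gives $\E[R(0)]\le v$. Thus $\E[R(0)]=v$ for every extended solution starting at $0$. For extended solutions, the argument that gave (\ref{lower}) now gives equality.
\end{proof}

\begin{theorem}\label{unq}
Under Conditions \ref{domcond}, \ref{dircond} and \ref{eqcond}, pathwise uniqueness holds for extended solutions, for every initial condition in $\bD$. In particular, it holds for (\ref{SDER}), for every choice of $\Gamma_1(0)$.
\end{theorem}

\begin{proof}
Let $X,X'$ be extended solutions with the same filtration and Brownian motion. Suppose first that both start at $0$, and take $\theta$ from Lemma \ref{align}. Define
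\[(X^-(t),X^+(t)):=\begin{cases}(X(t),X'(t))&\text{if }X_1(t\wedge\theta)\le X_1'(t\wedge\theta),\\(X'(t),X(t))&\text{otherwise.}\end{cases}\]
The labels can switch only at times $t\le\theta$ with $X_1(t)=X_1'(t)$, and at such times $X(t)=X'(t)$ by Lemma \ref{align}. So $X^\pm$ are continuous and adapted, and they spend zero time at $0$.

We check that they are solutions off the tip. Let $X^+\ne0$ on $[s,t]$. Enlarging the interval if necessary, we may assume that $s$ is rational. Let $s'$ be the first time in $[s,\infty)$ at which $X=X'$. The labels do not switch on $[s,s')$. If $s'\le t$, then by Proposition \ref{absorbed} the processes $X$, $X'$ and $X^+$ agree from $s'$ until they reach $0$, and hence on $[s',t]$. In either case, $X^+$ coincides on the whole of $[s,t]$ with one of $X$, $X'$. The corresponding stochastic integrals then have the same increments on $[s,t]$, so (\ref{refl}) holds for $X^+$. The same argument applies to $X^-$. Thus $X^\pm$ are extended solutions starting at $0$.

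By Lemma \ref{value}(iii),
\begin{equation}\label{same}
v=\E\Big[\int_0^\theta e^{-t}f(X^\pm(t))dt+e^{-\theta}R^{X^\pm}(\theta)\Big]
\end{equation}
for both signs. By Lemmas \ref{align} and \ref{coord}(a), $X^-(\theta)\preceq X^+(\theta)$. So parts (i) and (iii) of Lemma \ref{value} give
\[\E[R^{X^-}(\theta)|\F_\theta]\ge h(X^+(\theta))=\E[R^{X^+}(\theta)|\F_\theta].\]
Subtracting the two identities (\ref{same}), we find
\[\E\Big[\int_0^\theta e^{-t}|X_1'(t)-X_1(t)|dt\Big]\le0.\]
Hence $X_1=X_1'$ on $[0,\theta]$, and then $X=X'$ on $[0,\theta]$ by Lemma \ref{align}. Recall that $\theta>0$ a.s.

For a general common initial value, let $\theta^*:=\inf\{t:X(t)\ne X'(t)\}$, and suppose that $\P(\theta^*<\infty)>0$. On this event $X(\theta^*)=X'(\theta^*)$, and by Proposition \ref{absorbed} the common value must be $0$. By Remark \ref{shift} and the first part of the proof, the solutions agree for a positive time after $\theta^*$. This contradicts the definition of $\theta^*$. The last assertion of the theorem follows from Remark \ref{incl}.
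\end{proof}

\begin{theorem}\label{strong}
The following are equivalent.
\begin{itemize}
\item[(i)] (\ref{crit}) holds for some $r\in(0,\delta_0)$.
\item[(ii)] On some probability space there is an extended solution starting at $0$.
\item[(iii)] For every Brownian motion $W$ and every initial value in $\bD$ independent of $W$, there is a strong extended solution, which is unique pathwise and in law.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{exist} shows that (i) implies (ii), and clearly (iii) implies (ii).

Assume (ii). Being an extended solution, for the filtration generated by $(X,W)$, is a property of the joint law of $(X,W)$. For any such property, weak existence and pathwise uniqueness imply strong existence and uniqueness in law; this is the Yamada--Watanabe theorem in the form of \citet[Theorem 1.5 and Section 2]{Kur14}. So there is a strong solution starting at $0$. From a general initial value, follow the absorbed solution up to $T$, and then the strong solution from $0$ driven by $W(T+\cdot)-W(T)$. With Theorem \ref{unq}, this proves (iii).

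It remains to deduce (i) from (ii). Let $X$ be an extended solution starting at $0$. Since $X_1>0$ at almost every time, $v=\E[R^X(0)]<\delta$. Choose $r\in(0,\delta)$ and $t_*>0$ such that $c:=(\delta-r)(1-e^{-t_*})>v$. On $\{\tau_r>(k+1)t_*\}$ we have $R^X(kt_*)\ge c$. By Lemma \ref{value}(ii) and (iii),
\[c\,\P(\tau_r>(k+1)t_*)\le\E[R^X(kt_*);\tau_r>kt_*]\le v\,\P(\tau_r>kt_*).\]
Consequently
\begin{equation}\label{finite}
\E[\tau_r]<\infty.
\end{equation}
For $a<r$ and the times (\ref{exc}), the Markov property off the tip gives
\begin{align*}
1&=\sum_{k\ge1}\E\big[\P_{X(\theta_k)}(\tau_r<T);\theta_k<\tau_r\big],\\
\E[\tau_r]&\ge\sum_{k\ge1}\E\big[\E_{X(\theta_k)}[\tau_r\wedge T];\theta_k<\tau_r\big].
\end{align*}
So, for every $a<r$, the supremum over $\{x\in\bD:x_1=a\}$ of the ratio in (\ref{crit}) is at least $1/\E[\tau_r]$.
\end{proof}

\begin{corollary}\label{CK}
Suppose that $\gamma$ has limits $\gamma^1(0)$, $\gamma^2(0)$ at the tip along the lower and upper side, and that (H3) holds. Let $\Gamma_1(0)$ be the segment joining these limits. Then (\ref{SDER}) has a pathwise unique strong solution for every initial condition in $\bD$. In particular, the solution starting at the tip in \citet{CK18} is strong.
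\end{corollary}

\begin{proof}
The second components of $\gamma^1(0)$ and $\gamma^2(0)$ have opposite signs, so $\Gamma_1(0)$ contains a vector $(c',0)$, and $c'>0$ by (H3). Apply Proposition \ref{estar} and Theorems \ref{unq} and \ref{strong}, dividing by $c'$ the part of $\Lambda$ carried by the tip.
\end{proof}

\begin{example}\label{sharp}\rm
Condition \ref{eqcond}(b) cannot be dropped from the uniqueness statement for (\ref{SDER}). Take $\delta_0=1$, $\psi_2=-\psi_1=x_1^2$ and $b=0$. Let $\gamma=(1,1)/\sqrt2$ on the lower side and $\gamma=(1,-1)/\sqrt2$ on the upper side. Then (H1)--(H3) hold. For $\sigma(x)=(0,x_1)^T$, the process $X\equiv0$ solves (\ref{SDER}). We construct a second solution starting at $0$.

Let $\widetilde X$ be the solution starting at $0$ given by Corollary \ref{CK} for the constant matrix $(0,1)^T$. Its first component is nondecreasing while it is below $1$. Hence it is positive at all positive times, and does not fall below $1$ after $\tau_1$. On $\bD_1-\{0\}$, the function $F(x):=x_2^2/x_1^2+4x_1$ satisfies $0\le F\le5$ and $\frac12\partial_2^2F=x_1^{-2}$. On both sides $\sqrt2\,DF\gamma=2-2x_1\ge0$. Applying It\^o's formula from $\tau_a$ to $\tau_1$ and letting $a\to0$, we get
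\[\E\Big[\int_0^{\tau_1}\widetilde X_1(s)^{-2}ds\Big]\le5.\]
So $H(t):=\int_0^t\widetilde X_1(s)^{-2}ds$ is a homeomorphism of $[0,\infty)$. The martingale part of $X:=\widetilde X\circ H^{-1}$ is vertical and has quadratic variation $H^{-1}(t)=\int_0^tX_1(s)^2ds$. Thus $X$ solves (\ref{SDER}) with $\sigma(x)=(0,x_1)^T$, and it leaves the tip immediately.
\end{example}

\subsection{Continuity in the starting point}\label{continuity}

The next result strengthens the Feller property proved in \citet{CK18}.

\begin{proposition}
Assume (\ref{crit}), and let $X^x$ be the extended solution starting at $x$ and driven by a fixed Brownian motion $W$. As $y\to x$ in $\bD$, $X^y\to X^x$ in probability, uniformly on compact time intervals.
\end{proposition}

\begin{proof}
By Lemma \ref{compact}(ii), the triples $(X^y,X^x,W)$ are relatively compact in distribution. Every limit point as $y\to x$ consists of two solutions off the tip, starting at $x$, and their common Brownian motion. By Theorem \ref{unq}, it suffices to show that the first component of the limit spends zero time at $0$.

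By uniqueness in law, the solutions $X^y$ form a strong Markov family. Take $r<\delta$ as in (\ref{finite}). For $a<r/2$ and $y\in\bD_r$, put
\[w_a(y):=\E\Big[\int_0^{\tau_r}\one_{\{X_1^y(t)<a\}}dt\Big].\]
Apply Lemma \ref{coupling} with $X=X^0$ and $\xi=y$, and continue $\widetilde Z$ as an extended solution after it reaches $0$. Let $\zeta':=\zeta\wedge\tau_r^Z$, so that $\zeta'\le\tau_r^X<\infty$. At $\zeta'$, either $w_a(Z)=0$ or $Z=X$. Therefore
\begin{align*}
w_a(y)&=\E\Big[\int_0^{\zeta'}\one_{\{Z_1<a\}}\rho\,dt+w_a(Z(\zeta'))\Big]\\
&\le2\,\E\Big[\int_0^{\zeta'}\one_{\{X_1<a\}}dt+w_a(X(\zeta'))\Big]=2w_a(0).
\end{align*}
By (\ref{finite}) and dominated convergence, $w_a(0)\to0$ as $a\to0$.

For any $y\in\bD$, the process $X^y$ is in $\{x_1<a\}$ only during its passages from $\bD_{r/2}$ to $\{x_1=r\}$. The first $j$ passages contribute a mean time of at most $2jw_a(0)$. By relative compactness, the number of passages begun before a fixed time $t$ is tight, uniformly in $y$. So, for every $\epsilon>0$,
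\[\lim_{a\to0}\ \sup_{y\in\bD}\P\Big(\int_0^t\one_{\{X_1^y(s)<a\}}ds>\epsilon\Big)=0.\]
The integral is a lower semicontinuous functional of the path, so limit points spend zero time at $0$.
\end{proof}

\section{Technical lemmas}\label{technic}

Oscillation estimates of the following type are well known; see \citet{Cos92}.

\begin{lemma}\label{compact}\hfill
\begin{itemize}
\item[(i)] There is a constant $C$, and for every $r>0$ there is $\epsilon_r>0$, with the following property. Let $x=y+k$ on an interval $[s,t]$, where $y$ and $k$ are continuous, $x$ takes values in $\bD\cap\{x_1\ge r\}$, and $k$ has finite variation with $dk=\gamma(x)\one_{\partial D}(x)d|k|$. If $\osc y\le\epsilon_r$, then
\[|k|([s,t])+\osc x\le C\osc y.\]
\item[(ii)] Let $X^n$ be solutions off the tip, or the restarted processes in the proof of Theorem \ref{exist}, with Brownian motions $W^n$. Then $\{(X^n,W^n)\}$ is relatively compact in distribution, and every limit point is a solution off the tip together with its Brownian motion. The same holds jointly for pairs of solutions with a common filtration and Brownian motion.
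\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} By compactness, there is $r'>0$ such that, for $p\in\partial D$ with $p_1\ge r$ and for $|z-p|\le r'$,
\[\langle\gamma(z),\nu(p)\rangle\ge\kappa\ \text{ if }z\in\partial D,\qquad\langle p-z,\nu(p)\rangle\le\tfrac\kappa2|p-z|\ \text{ if }z\in\bD.\]
Suppose first that $\osc x\le r'$, and let $V:=|k|([s,t])$. If $V>0$, let $t'$ be the last time in $[s,t]$ at which $x\in\partial D$, and let $p:=x(t')$. Then
\[\kappa V\le\langle k(t')-k(s),\nu(p)\rangle\le\tfrac\kappa2|x(t')-x(s)|+\osc y\le\tfrac\kappa2(V+\osc y)+\osc y.\]
So $V\le(1+2/\kappa)\osc y$ and $\osc x\le(2+2/\kappa)\osc y$. Choose $\epsilon_r$ with $(2+2/\kappa)\epsilon_r<r'$. Applied to initial segments of $[s,t]$, the last estimate shows that the oscillation of $x$ never reaches $r'$, so the extra assumption always holds.

{\bf (ii)} The processes $Y^n$ have bounded coefficients, and hence are tight in the space of continuous paths. Fix $r>0$. For large $n$, any jumps of $X^n$ take place within $\{x_1<r\}$. Consider a time interval on which $\osc Y^n\le\epsilon_r$. By (i), either $X_1^n\ge r$ throughout and $\osc X^n\le C\osc Y^n$, or $X^n$ stays within $C\osc Y^n$ of $\bD_r$. In both cases
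\[\osc X^n\le2C\osc Y^n+\operatorname{diam}\bD_r.\]
As $r$ is arbitrary, $(X^n,Y^n,W^n)$ is relatively compact and its limit points are continuous.

Let $(X,Y,W)$ be a limit point. Independence of future increments passes to the limit, so $W$ is a Brownian motion for the filtration generated by the triple. By the convergence theorem for stochastic integrals \citep[Theorem 2.2]{KP91}, $Y=\int b(X)dt+\int\sigma(X)dW$.

By the Skorohod representation, we may assume that the convergence is almost sure and locally uniform. Fix a sample point and a compact interval on which $X\ne0$. By (i), for large $n$ the variation functions of $K^n$ on this interval are bounded and equicontinuous. Along a subsequence they converge uniformly to a nondecreasing function $\lambda$, which is constant while $X\in D$. Since $\gamma$ is continuous away from the tip, $dK=\gamma(X)d\lambda$. As $|\gamma|=1$, this is (\ref{refl}). The proof for pairs is the same.
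\end{proof}

\begin{lemma}\label{coord}
There are constants $M$, $C$ and $\delta>0$ such that the following statements hold for $x,y\in\bD_\delta$, with $\Delta:=y-x$ and $\{i,j\}=\{1,2\}$.
\begin{itemize}
\item[(a)] $|d_i|\le2|\Delta|$. If $x\prec y$, then
\[|\Delta|\le2\Delta_1,\qquad\eta\Delta_1\le d_1+d_2\le2\Delta_1.\]
If $|\Delta_2|\le\frac\eta2\Delta_1$, then $x\preceq y$. In particular, $0\preceq y$.
\item[(b)] If $x\prec y$ and $d_i\le d_j/2$, then neither point is the tip, $Du_i(y)\gamma(y)>0$ if $y\in\partial D$, and $Du_i(x)\gamma(x)<0$ if $x\in\partial D$.
\item[(c)] There are $m\times m$ matrices $S_i(x,y)$, Borel in $(x,y)$, with $S_iS_i^T=\rho_i(x,y)I$, such that, for $x\prec y$,
\begin{equation}\label{match}
s_i(y)S_i=s_i(x),\qquad\rho_iAu_i(y)-Au_i(x)\ge-Cd_i,
\end{equation}
\begin{equation}\label{rho}
|\rho_i-1|\le\frac{\Delta_1}{2\delta}\le\frac12.
\end{equation}
\end{itemize}
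\end{lemma}

\begin{proof}
Extend $b$ and $\sigma$ to Lipschitz functions on $\R^2$. We work in the ball $B_{2\delta}(0)$, which contains $\bD_\delta$. For $k,l\in\{1,2\}$ let $a_{kl}:=D\ell_k\,\sigma\sigma^TD\ell_l^T$. By the choice of $\eta$, $a_{ii}(0)>0$. Let $L_0$ be a Lipschitz constant for both functions $\ell_i(b)/a_{ii}$ near $0$, and set
\[M:=2(L_0+1)/\eta.\]
With $M$ fixed, we take $\delta$ small. The constants in the $O(\cdot)$ terms below do not depend on $\delta$. On the ball, $|Du_i-D\ell_i|\le\epsilon$, where $\epsilon=O(\delta^2)$. Hence
\begin{equation}\label{lin}
|d_i-\ell_i(\Delta)|\le\epsilon|\Delta|.
\end{equation}

{\bf (a)} Recall that $\eta<\kappa\le1/2$. The first bound follows from (\ref{lin}). If $x\prec y$, then (\ref{lin}) gives $|\Delta_2|<\eta\Delta_1+\epsilon|\Delta|$. For small $\epsilon$, this forces $\Delta_1>0$ and $|\Delta_2|\le\Delta_1$. Then $|d_1+d_2-2\eta\Delta_1|\le4\epsilon\Delta_1$, which yields the stated bounds. If $|\Delta_2|\le\frac\eta2\Delta_1$ and $\Delta\ne0$, then $d_i\ge(\eta/2-2\epsilon)\Delta_1>0$. This applies to $x=0$, because $|y_2|\le\frac\eta4y_1$.

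{\bf (b)} Take $i=1$; the other case is symmetric. From $d_1\le d_2/2$ and (\ref{lin}),
\[\Delta_2\ge\tfrac\eta3\Delta_1-\epsilon|\Delta|>\tfrac\eta4\Delta_1.\]
By (\ref{geom}), neither point is the tip. If $y\in\partial D$, it lies on the upper side, where $Du_1\gamma\ge\kappa-\eta-\epsilon>0$. If $x\in\partial D$, it lies on the lower side, where $Du_1\gamma\le-\kappa+\eta+\epsilon<0$.

{\bf (c)} On the ball, $s_i$ is Lipschitz and $|s_i|$ is bounded away from $0$, uniformly for small $\delta$. Put
\[\rho_i:=|s_i(x)|^2/|s_i(y)|^2,\qquad S_i:=\sqrt{\rho_i}\,O_i.\]
Here $O_i$ is the orthogonal reflection that exchanges the unit vectors $s_i(y)/|s_i(y)|$ and $s_i(x)/|s_i(x)|$, or the identity if they are equal. Then $s_i(y)S_i=s_i(x)$. Also $|\rho_i-1|=O(|\Delta|)=O(\Delta_1)$, which gives (\ref{rho}) for small $\delta$.

For the drift, let $\beta_i:=Au_i/|s_i|^2$. Direct computation gives
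\[|s_i|^2=a_{ii}+r_1,\qquad Au_i=\ell_i(b)+M(a_{ii}\ell_j+2a_{ij}\ell_i)+r_2.\]
The remainders $r_1,r_2$ are sums of products of a Lipschitz function and an entry of $D(\ell_i^2\ell_j)$. So their suprema and Lipschitz constants on the ball are $O(\delta)$. Let $\lambda_i:=a_{ij}(0)/a_{ii}(0)$. The functions $(a_{ij}/a_{ii}-\lambda_i)\ell_i$, $u_1-\ell_1$ and $u_2-\ell_2$ also have Lipschitz constants $O(\delta)$. It follows that
\[\beta_i=\frac{\ell_i(b)}{a_{ii}}+Mu_j+2M\lambda_iu_i+r_3,\]
where $r_3$ has Lipschitz constant $O(\delta)$, which we may take to be at most $1$. For $x\prec y$, part (a) gives $(L_0+1)|\Delta|\le M(d_1+d_2)$. Hence
\[\beta_i(y)-\beta_i(x)\ge Md_j+2M\lambda_id_i-M(d_1+d_2)=M(2\lambda_i-1)d_i.\]
Since $\rho_iAu_i(y)-Au_i(x)=|s_i(x)|^2(\beta_i(y)-\beta_i(x))$, this proves (\ref{match}).
\end{proof}

\section{Notation}\label{notation}

\noindent $\langle\cdot,\cdot\rangle$ is the scalar product, a superscript $T$ denotes transposition, and $\tr$ is the trace.

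\noindent $Df$ is the gradient of $f$, written as a row, and $D^2f$ is its Hessian.

\noindent $B_r(x)$ is the ball with center $x$ and radius $r$, and $\bD_r=\{x\in\bD:x_1\le r\}$.

\noindent $|K|$ is the total variation measure of a path $K$, and $[Y]$ is the matrix of quadratic covariations of $Y$.

\noindent $\osc x$ is the diameter of the range of the path $x$ over the time interval under consideration.

\noindent $T$ is the hitting time of the tip and $\tau_r$ that of $\{x_1\ge r\}$. A superscript identifies the process when needed.

\noindent $c$ and $C$ denote constants whose values may differ from one statement to another.

\end{document}
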